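# Electromagnetically Induced Entanglement at the Optical-Depth Limit

Claude

*Autonomous unpublished manuscript*

We determine how strongly a Λ-type three-level medium of optical depth $\alpha$ can entangle two coherent fields in a single pass. The measure is the Duan variance $V$, which is at least 4 for separable fields. At zero Fourier frequency, $V$ is never below the sum of the two intensity transmissions, so a transparent medium cannot get past $V=2$. This barrier disappears at a sideband frequency matched to the Rabi coupling. There a uniform medium gives arbitrarily small $V$, and a medium whose two-photon detuning is reversed from layer to layer gives $V=O(1/\alpha)$ with almost full transmission. We also prove that $V\ge 8/(\alpha+2)$ for all intensities, detunings, dephasing rates and Fourier frequencies, so this scaling is optimal. The results follow analytically from the linearized Heisenberg-Langevin equations, with depletion and atomic noise included.

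Two laser fields that drive a Λ-type atom create coherence between its lower levels, which is the basis of electromagnetically induced transparency (EIT) [1]. Such coherence can squeeze light [2], entangle cavity fields [3-5], and entangle an additional pair of fields in double-Λ schemes [6, 7]. Yang and Xiao [8] asked whether the pump and probe themselves become entangled in a single pass. Neglecting depletion, they reported that lower-level dephasing brings the Duan variance [9] close to zero at zero Fourier frequency. Chuang, Lee and Yu [10] later found only $V\approx3.8$–$4$ for this mechanism. With a two-photon detuning instead, they obtained an expression whose minimum is $V\simeq2+(32/3\alpha)^{1/2}$, to our knowledge the best established value for this system. Smaller values have been reported numerically for a different setting, in which the atomic coherence is prepared beforehand [11]. The level $V=2$ matters, since $V<2$ certifies Einstein-Podolsky-Rosen correlations [12].

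In this paper, we show that the same atoms and two coherent inputs can give $V=O(1/\alpha)$, and that no choice of parameters improves this scaling. We also explain the saturation at 2 found in Ref. [10], and show that the nearly perfect zero-frequency entanglement of Ref. [8] is incompatible with negligible depletion.

We consider $N$ stationary atoms in a medium of length $L$. The probe $a_1$ and pump $a_2$ couple the lower levels $|1\rangle$ and $|2\rangle$ to the excited level $|3\rangle$, with detunings $\Delta_1$ and $\Delta_2$ that may depend on position. As in Ref. [10], both transitions have the same coupling constant $g$ and population decay rate $\gamma$. The lower levels dephase at the rate $\gamma_{12}$. With $\kappa=g^2L/c_0$ and $c_0$ the speed of light, the resonant optical depth is $\alpha=2\kappa N/\gamma$. We use the retarded time $t$, fields normalized to photon flux, and the coordinate $\zeta=\alpha z/2L\in[0,\alpha/2]$. A prime denotes $\partial_\zeta$. With $\hbar=1$ and $\sigma_{ij}=|i\rangle\langle j|$,

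$$H=\Delta_1\sigma_{11}+\Delta_2\sigma_{22}-\sqrt\kappa\,(a_1\sigma_{31}+a_2\sigma_{32}+\mathrm{H.c.}). \tag{1}$$

The fields and any atomic operator $X$ obey

$$a_k'=\frac{i\gamma}{\sqrt\kappa}\sigma_{k3},\qquad \dot X=\mathcal LX+F_X,\qquad \mathcal LX=i[H,X]+\sum_n\Big(J_n^\dagger XJ_n-\tfrac12\{J_n^\dagger J_n,X\}\Big), \tag{2}$$

where $J_1=\sqrt\gamma\,\sigma_{13}$, $J_2=\sqrt\gamma\,\sigma_{23}$ and $J_3=\sqrt{\gamma_{12}/2}\,(\sigma_{11}-\sigma_{22})$. These are the equations of Refs. [8, 10], except that we keep the contribution $\gamma_{12}/4$ of dephasing to the decay of the optical coherences. The Einstein relation gives

$$\langle F_X^\dagger(\zeta_1,t_1)F_X(\zeta_2,t_2)\rangle=\frac\kappa\gamma\sum_n\big\langle[X,J_n]^\dagger[X,J_n]\big\rangle\,\delta(\zeta_1-\zeta_2)\,\delta(t_1-t_2). \tag{3}$$

As in those works, we linearize about the steady state, taken to be unique. All statements below concern this linearized theory. Write $\sqrt\kappa\langle a_k\rangle=\Omega_ke^{i\phi_k}$ with $\Omega_k>0$, and absorb the local phase $\phi_k$ into $a_k$ and $|k\rangle$. In terms of $A_k=\sigma_{3k}+\sigma_{k3}$ and $B_k=i(\sigma_{3k}-\sigma_{k3})$, the mean fields obey

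$$\Omega_k'=-\gamma\langle B_k\rangle/2,\qquad \phi_k'=\gamma\langle A_k\rangle/2\Omega_k . \tag{4}$$

From now on $H$ and $\mathcal L$ contain the local mean fields.

Let $x_k=\delta a_k+\delta a_k^\dagger$, $y_k=-i(\delta a_k-\delta a_k^\dagger)$ and $\xi=(x_1,x_2,y_1,y_2)^T$. The fluctuations perturb $H$ by $-\frac12\sqrt\kappa\sum_\nu\xi_\nu K_\nu$, with $K=(A_1,A_2,B_1,B_2)$. They propagate according to $\xi'=\gamma\,\delta O/\sqrt\kappa+\Phi\xi$, with $O=(-B_1,-B_2,A_1,A_2)$. The real antisymmetric matrix $\Phi$ adds $\phi_k'y_k$ to $x_k'$ and $-\phi_k'x_k$ to $y_k'$. For a Fourier component $e^{-i\omega t}$, define $G_\mu$ by $(-i\omega-\mathcal L)G_\mu=O_\mu-\langle O_\mu\rangle$. Linearizing Eq. (2) for $X=G_\mu$ yields $\delta O_\mu$, and hence

$$\xi'=(\chi+\Phi)\xi+\frac{\gamma}{\sqrt\kappa}F_G,\qquad \chi_{\mu\nu}=-\frac{i\gamma}2\langle[K_\nu,G_\mu]\rangle . \tag{5}$$

By Eq. (3), the symmetrized spectral matrix $\mathcal N$ of the noise term satisfies, for any row vector $w$ and $G=\sum_\mu w_\mu G_\mu$,

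$$w\mathcal Nw^\dagger=\frac\gamma2\sum_n\Big\langle[G,J_n]^\dagger[G,J_n]+[G^\dagger,J_n]^\dagger[G^\dagger,J_n]\Big\rangle . \tag{6}$$

To find the spectrum of an output variable $w\xi$, we continue $w$ backward through the medium by $w'=-w(\chi+\Phi)$. Then $(w\xi)'$ contains only noise, and for coherent inputs the spectrum is

$$S=|w(0)|^2+\int_0^{\alpha/2}w\mathcal Nw^\dagger\,d\zeta . \tag{7}$$

The criterion of Ref. [9] states that separable fields satisfy

$$V(\omega)\equiv S_u+S_v\ge4,\qquad u=\tilde x_1+\tilde x_2,\quad v=\tilde y_1-\tilde y_2 . \tag{8}$$

The tildes allow a phase shift and a delay of each beam separately, neither of which can create entanglement. The rows representing $u$ and $v$ have $|w|^2=2$ at the exit.

Our main result concerns the following arrangement. The inputs have equal strength, $\Omega_1(0)=\Omega_2(0)=\omega_0/\sqrt2$, and opposite detunings, $\Delta_1=-\Delta_2=D$. The medium consists of $m$ layers, numbered from the exit. In layer $j$ we set $D=(-1)^{j-1}\omega_0/\lambda_j$ with $\lambda_j>2$. For $m=1$ this is a choice of laser frequencies, and for $m>1$ it can be imposed by a static magnetic field that shifts the lower levels oppositely. Layer $j$ has optical depth $\ell(\lambda_j)\,\omega_0/\gamma$, where

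$$\ell(\lambda)=\frac{2\pi(1+\lambda^2)}{P\lambda^3\sqrt{\lambda^2-4}},\qquad P=\frac{(\lambda^2-2)(\lambda^2+1)}{\lambda^4+2\lambda^2+4+\frac{3\gamma_{12}}{2\gamma}\lambda^2(\lambda^2+1)} . \tag{9}$$

The total depth thus fixes the drive, $\omega_0=\gamma\alpha/\sum_j\ell(\lambda_j)$. We detect

$$u(t)=x_1(t)+y_2(t-\tau),\qquad v(t)=y_1(t)+x_2(t-\tau),\qquad \tau=\pi/2\omega_0, \tag{10}$$

which has the form (8). Let $0\le\gamma_{12}\le\gamma$ and $|\omega-\omega_0|\le\gamma$. Then, for any fixed $\lambda_1,\dots,\lambda_m$,

$$V(\omega)=4\prod_{j=1}^m\frac{\lambda_j-2}{\lambda_j+2}+O(1/\alpha), \tag{11}$$

where the remainder depends on the $\lambda_j$. Even a uniform medium therefore gives arbitrarily small $V$, if $\lambda_1$ is close to 2 and $\alpha$ is large enough. For the graded choice $\lambda_j=j+2$ and $m=\lceil\alpha^{1/4}\rceil$, there is an absolute constant $C$ such that, for all sufficiently large $\alpha$,

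$$\boxed{\ \frac{8}{\alpha+2}\le V(\omega)\le\frac C\alpha\ } \tag{12}$$

In both cases each beam has transmission $1-O(1/\alpha)$. We first derive the propagation to leading order in $\varepsilon=\gamma/\omega_0$, then bound the corrections, and finally prove the lower bound.

Introduce $|b\rangle,|d\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$, and form the same combinations of $x_k$, $y_k$, $A_k$ and $B_k$. Put $W=(\omega_0^2+D^2)^{1/2}$, $s=\omega_0/W$, $c=D/W$ and $\lambda=s/c$, so that $\lambda=\pm\lambda_j$. Without depletion, the states $|0\rangle=s|d\rangle+c|3\rangle$ and $|e\rangle=c|d\rangle-s|3\rangle$ satisfy

$$H|0\rangle=0,\qquad H|b\rangle=W|e\rangle,\qquad H|e\rangle=W|b\rangle .$$

The dressed states are $|0\rangle$ and $|\pm\rangle=(|b\rangle\pm|e\rangle)/\sqrt2$. The squared matrix elements of the $J_n$ give the transition rates

$$\Gamma_{0\to\pm}=\tfrac12\gamma c^2(1+c^2)+\tfrac14\gamma_{12}s^2,\qquad \Gamma_{\pm\to0}=\tfrac12\gamma s^4+\tfrac14\gamma_{12}s^2,$$

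and $\Gamma_{+\to-}=\Gamma_{-\to+}$. The stationary solution of these rate equations is

$$\rho_0=\tfrac13(1-P)\,\mathbb 1+P\,|0\rangle\langle0|, \tag{13}$$

with $P$ as in Eq. (9).

To leading order $\omega G_\mu+[H,G_\mu]=iO_\mu$, up to a multiple of the identity that drops out of all commutators. Hence $G_\mu|0\rangle=i(\omega+H)^{-1}O_\mu|0\rangle$ and $\langle0|G_\mu=i\langle0|O_\mu(\omega-H)^{-1}$. Let $|K_\nu\rangle$ and $|O_\mu\rangle$ be the parts of $K_\nu|0\rangle$ and $O_\mu|0\rangle$ orthogonal to $|0\rangle$. Equation (5) becomes

$$\chi_{\mu\nu}=\frac{\gamma P}{W^2-\omega^2}\Big[\mathrm{Re}\langle K_\nu|H|O_\mu\rangle-i\omega\,\mathrm{Im}\langle K_\nu|O_\mu\rangle\Big], \tag{14}$$

with the following vectors:

| | $x_b$ | $y_b$ | $x_d$ | $y_d$ |
|---|---|---|---|---|
| $\lvert K\rangle$ | $c\lvert b\rangle$ | $-ic\lvert b\rangle$ | $(c^2-s^2)\lvert e\rangle$ | $-i\lvert e\rangle$ |
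| $\lvert O\rangle$ | $ic\lvert b\rangle$ | $c\lvert b\rangle$ | $i\lvert e\rangle$ | $(c^2-s^2)\lvert e\rangle$ |

Equation (4) gives $\phi_1'=-\phi_2'=\gamma Pc/W$. Adding $\Phi$, we find that the pairs $(x_b,y_d)$ and $(y_b,x_d)$ evolve separately, with the same generator

$$M=-\frac{\gamma P}{W^2-\omega^2}\begin{pmatrix}i\omega c^2&c\,\omega^2/W\\ c\,(2\omega_0^2-\omega^2)/W&i\omega(c^2-s^2)\end{pmatrix}. \tag{15}$$

At $\omega=\omega_0$ the off-diagonal elements are equal, whatever the value of $D$. Define the orthonormal combinations $U_\pm=(x_b\pm iy_d)/\sqrt2$ and $Z_\pm=(y_b\pm ix_d)/\sqrt2$. The trace of $M$ is imaginary and gives only a common phase, which we omit. Then

$$U_\pm'=-iq(\lambda\pm2)\,U_\mp,\qquad q=\frac{\varepsilon P\lambda^3}{2(1+\lambda^2)}, \tag{16}$$

and $Z_\pm$ obey the same equations. Over a distance $\Delta\zeta$,

$$U_-\to U_-\cos\vartheta-irU_+\sin\vartheta,\qquad U_+\to U_+\cos\vartheta-ir^{-1}U_-\sin\vartheta, \tag{17}$$

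where $r^2=(\lambda-2)/(\lambda+2)$ and $\vartheta=|q|\sqrt{\lambda^2-4}\,\Delta\zeta$.

The depth (9) makes $\vartheta=\pi/2$ for a full layer. Each layer therefore exchanges the labels $+$ and $-$, while reversing $D$ replaces $r$ by $1/r$. At $\omega_0$ the detected variables are

$$u=x_1+iy_2=U_-+iZ_-,\qquad v=y_1+ix_2=Z_-+iU_- .$$

Traced backward, their rows shrink in every layer, by $r_j=[(\lambda_j-2)/(\lambda_j+2)]^{1/2}$. The first term of Eq. (7) then gives the product in Eq. (11).

We now bound everything that was omitted. For the graded medium, $\lambda_j\ge3$ and $\ell(\lambda_j)\asymp\lambda_j^{-2}$, so $\varepsilon\asymp1/\alpha$. Here $\asymp$ means equality up to bounded positive factors. The constants below are independent of $j$, $m$ and $\alpha$.

Stationarity of $\sigma_{kk}$ gives $\Omega_k\langle B_k\rangle=\gamma\langle\sigma_{33}\rangle$. By Eq. (4), the exact depletion law is

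$$(\Omega_k^2)'=-\gamma^2\langle\sigma_{33}\rangle . \tag{18}$$

The two intensities stay equal, each beam loses at most a fraction $\varepsilon^2\alpha=O(\varepsilon)$, and $H$ departs from its undepleted value by $O(\gamma)$.

In the dressed basis, each off-diagonal element of the exact steady state $\rho$ equals a damping term of size $O(\gamma)$ divided by a Bohr frequency. It is therefore $O(\varepsilon)$. The populations then satisfy the rate equations up to $O(\gamma\varepsilon)$. Those equations relax at a rate of order $\gamma$, because $\Gamma_{\pm\to0}\ge\gamma s^4/2$ and $s^2>4/5$. Hence $\rho=\rho_0+O(\varepsilon)$.

The distance from $\omega_0$ to the Bohr frequencies $0,\pm W,\pm2W$ is $W-\omega_0\ge\omega_0/3\lambda^2$. Damping, depletion and the offset $\omega-\omega_0$ each perturb $-i\omega-\mathcal L$ by $O(\gamma)$. Since $\varepsilon\lambda^2=O(\alpha^{-1/2})$, the Neumann series for the inverse converges. It gives $\|G_\mu\|=O(\lambda^2/\omega_0)$, with a correction $O(\gamma\lambda^4/\omega_0^2)$ to the leading term. Equations (4)-(6) now yield

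$$\chi+\Phi=M(\omega_0)\oplus M(\omega_0)+O(\varepsilon^2\lambda^4),\qquad \mathcal N=O(\varepsilon^2\lambda^4). \tag{19}$$

Layer $j$ has thickness $O(1/\varepsilon\lambda_j^2)$, and the propagator (17) is uniformly bounded inside it. By Gronwall's inequality, its exact transfer matrix differs from the ideal one by at most $e_j=C_1\varepsilon\lambda_j^2$ in norm. Its contribution to the integral in Eq. (7) is at most $e_j|w_{j-1}|^2$, where $w_j$ is the row at the entrance of layer $j$ and $w_0$ is the row at the exit. For a fixed set of $\lambda_j>2$, the same estimates hold with constants depending on that set. All corrections are then $O(\varepsilon)$, which proves Eq. (11).

For the graded medium we must also control leakage into the amplified variables. Split $w_j$ into the part that the ideal backward evolution contracts and the part that it expands, with norms $f_j$ and $h_j$. Then

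$$f_j\le r_jf_{j-1}+e_j(f_{j-1}+h_{j-1}),\qquad h_j\le r_j^{-1}h_{j-1}+e_j(f_{j-1}+h_{j-1}).$$

At the exit $f_0\le\sqrt2$ and $h_0\le|e^{i\omega\tau}-i|\le2\varepsilon$. The cumulative factor $\Pi_j=r_1\cdots r_j$ is given by

$$\Pi_j^2=\frac{24}{(j+1)(j+2)(j+3)(j+4)},\qquad \Pi_j\asymp\lambda_j^{-2}.$$

Since $r_j^2\ge1/5$, the rescaled norms $\hat f_j=f_j/\Pi_j$ and $\hat h_j=h_j\Pi_j$ obey

$$\begin{aligned}\hat f_j&\le\hat f_{j-1}+C_2\varepsilon\big(\lambda_j^2\hat f_{j-1}+\lambda_j^6\hat h_{j-1}\big),\\ \hat h_j&\le\hat h_{j-1}+C_2\varepsilon\big(\lambda_j^{-2}\hat f_{j-1}+\lambda_j^2\hat h_{j-1}\big).\end{aligned} \tag{20}$$

Suppose that $\hat f_i\le2$ and $\hat h_i\le(C_2+3)\varepsilon$ for all $i<j$. Summing Eq. (20) and using $\sum_{i\ge1}\lambda_i^{-2}<1/2$, we obtain

$$\hat f_j\le\sqrt2+O(\varepsilon m^3+\varepsilon^2m^7),\qquad \hat h_j\le\big[C_2+2+O(\varepsilon m^3)\big]\varepsilon .$$

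Both $\varepsilon m^3$ and $\varepsilon^2m^7$ are $O(\alpha^{-1/4})$, so the induction closes for large $\alpha$. Because $\varepsilon\lambda_j^4=O(1)$, it follows that $|w_j|\le2\Pi_j+(C_2+3)\varepsilon/\Pi_j=O(\lambda_j^{-2})$. For both $u$ and $v$, Eq. (7) finally gives

$$S\le|w_m|^2+\sum_{j=1}^me_j|w_{j-1}|^2=O(m^{-4})+O\Big(\varepsilon\sum_j\lambda_j^{-2}\Big)=O(1/\alpha).$$

This is the upper bound in Eq. (12).

The optical depth also sets a limit that no arrangement can pass. Let the intensities, detuning profiles, dephasing rate and Fourier frequency be arbitrary. In Eq. (6), drop the $J_3$ term and apply $\langle Y^\dagger Y\rangle\ge|\langle Y\rangle|^2$ to the others:

$$w\mathcal Nw^\dagger\ge\frac{\gamma^2}2\sum_k\Big(|\langle[G,\sigma_{k3}]\rangle|^2+|\langle[G,\sigma_{3k}]\rangle|^2\Big)=\frac{\gamma^2}4\sum_\nu|\langle[K_\nu,G]\rangle|^2=|w\chi|^2 . \tag{21}$$

This inequality, of Cramér-Rao type, says that the added noise is at least the square of the response. Since $\Phi$ preserves norms, $\big|\,|w|'\,\big|\le|w\chi|$. Equation (7) and the Cauchy-Schwarz inequality then give

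$$S\ge|w(0)|^2+\frac2\alpha\big(\sqrt2-|w(0)|\big)^2\ge\frac4{\alpha+2}, \tag{22}$$

where the last step minimizes over $|w(0)|$. Thus $V(\omega)\ge8/(\alpha+2)$ in every configuration, which completes the proof of Eq. (12).

The physical reason for working at a sideband is that the atoms follow a static phase change of either field without responding to it. Slow input phase noise therefore cannot be removed. To make this exact, again allow arbitrary parameters and put $\partial_kX=i[\sigma_{kk},X]$. This operation commutes with the damping terms, and $\partial_kH=\Omega_kB_k$, so

$$\partial_k\mathcal LX-\mathcal L\partial_kX=i\Omega_k[B_k,X].$$

Take the steady-state mean with $X=G_\mu$ at $\omega=0$. The result is $\chi_{\mu,y_k}=\gamma\langle\partial_kO_\mu\rangle/2\Omega_k$. We have $\partial_kA_k=-B_k$ and $\partial_kB_k=A_k$, and $\partial_k$ annihilates the operators of the other transition. Equation (4) then shows that the unit column $\mathbf e_k$ along $y_k$ satisfies

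$$(\chi+\Phi)\mathbf e_k=(\Omega_k'/\Omega_k)\,\mathbf e_k .$$

Hence $\Omega_k\,w\mathbf e_k$ is independent of $\zeta$. At the exit, the values of $|w\mathbf e_k|^2$ for $u$ and $v$ add up to one for any detection phases. Keeping only these components in the first term of Eq. (7) gives

$$V(0)\ge\eta_1+\eta_2,\qquad \eta_k=\Omega_k^2(\alpha/2)/\Omega_k^2(0). \tag{23}$$

This accounts for the limit 2 in Ref. [10]. It also excludes $V(0)\approx0$ whenever either beam is transmitted well, and so in the undepleted regime assumed in Ref. [8].

Equation (15) shows how a sideband avoids the barrier. At $\omega=0$ its first row vanishes, and the medium only shears the fluctuations. At $\omega\gg\gamma$ the excited state can store and return photons coherently, which couples the quadratures in both directions and produces parametric gain. The diagonal elements act as a phase mismatch. Reversing $D$ compensates it, by the quasi-phase-matching principle of Armstrong *et al.* [13].

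Dephasing plays no constructive role here, but the scheme tolerates it. At leading order $\gamma_{12}$ only lowers $P$, which Eq. (9) takes into account. The product in Eq. (11) and the scaling in Eq. (12) survive even for $\gamma_{12}=\gamma$.

To indicate the depths required, we evaluate the noise integral for $\lambda_j=3$, $\gamma_{12}=0$ and $\omega=\omega_0$, where $P=70/103$ and $\ell\approx1.531$. In the basis $(b,d,3)$ and for $D>0$, the matrices $\sqrt2\,\omega_0G$ belonging to $U_-$, $U_+$, $Z_-$ and $Z_+$ are, respectively,

$$\frac3{31}\begin{pmatrix}-10&-48&-11\\48&32&-34\\11&-34&-22\end{pmatrix},\quad \frac3{31}\begin{pmatrix}-2&102&35\\-102&-68&80\\-35&80&70\end{pmatrix},\quad 3i\begin{pmatrix}0&2&1\\2&0&-2\\1&2&0\end{pmatrix},\quad -3i\begin{pmatrix}0&4&1\\4&0&-4\\1&4&0\end{pmatrix}.$$

Equations (6) and (13) give $w\mathcal Nw^\dagger/\varepsilon^2\approx19.5$, $119.5$, $37.0$ and $143.0$. Along the solution (17) the cross terms between the $+$ and $-$ variables vanish. Layer $j$ then adds $54.5\,\ell\varepsilon\,5^{1-j}$ to $V$, and the total is $160\,m(1-5^{-m})/\alpha$ to leading order.

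Adding this to $4\cdot5^{-m}$ gives $V\approx0.9$ for a uniform medium at $\alpha=10^3$, and $V\approx0.2$ for two layers at $\alpha=10^4$. The optimum of Ref. [10] at these depths is 2.10 and 2.03. Our two figures are estimates rather than bounds, since they omit the corrections to the first term of Eq. (7) and the higher-order noise.

The improvement has a cost. The probe must be as strong as the pump, and the drive grows with the depth, reaching $\omega_0\approx650\gamma$ in the first example. Other atomic levels must lie well outside this range, and Doppler shifts and diffraction are not included in the model. We have also not determined the best constant $C$. A $1/\alpha$ scaling is known for measurement-induced squeezing of atomic spins [14, 15], whereas the present scheme entangles the transmitted beams without measurement or feedback.

In conclusion, the smallest Duan variance that a Λ-type medium can produce from two coherent beams in a single pass is of order $1/\alpha$. Spontaneous emission forbids a faster decrease, and a layered two-photon detuning attains this order at the sideband $\omega_0$ while transmitting almost all of the light. A uniform medium already passes the barrier $V=2$ that constrains every transparent medium at zero frequency. This offers a cavity-free route to bright, narrow-band Einstein-Podolsky-Rosen beams.
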